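\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Exc}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\title{A Short Proof of the Adaptive Rate\\ for Plug-in Active Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Minsker's adaptive upper bound for active
classification with a H\"older regression function. Our learner halves its
error tolerance in each round and uses the finest dyadic grid it can pay for,
so the smoothness is never estimated or guessed. The rate follows from
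Hoeffding's inequality and a count of cells, without the original assumption
comparing $L_2$ and uniform norms. A supplement based on the gambler's ruin
gives the originally stated power of the logarithm whenever that power is
valid, and the best possible power otherwise.
\end{abstract}

\noindent\textbf{Keywords:} active learning, plug-in classifiers, adaptation,
low noise condition, sequential tests.

\section{Introduction}

Consider a random pair $(X,Y)\in[0,1]^d\times\{-1,1\}$ with law $P$. Write
$\Pi$ for the law of $X$ and $\eta(x)=\E(Y\mid X=x)$. The \emph{excess risk} of
a classifier $g:[0,1]^d\to\{-1,1\}$ is
\[
\Exc(g)=\Pr(Y\ne g(X))-\Pr(Y\ne\sign\eta(X)),\qquad \sign 0:=1.
\]
An \emph{active learner} tries to make it small with $N$ labels, deciding where
to request each label after seeing the previous ones. Suppose that $\eta$ is
H\"older continuous with exponent $\beta\le1$, that $\Pi$ is close to uniform
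on its support, and that Tsybakov's \emph{low noise condition} holds:
\begin{equation}\label{noise}
\Pi(|\eta|\le t)\le Bt^\gamma\qquad\text{for all }t>0.
\end{equation}
For $\beta\gamma\le d$, Audibert and Tsybakov \cite{AT} showed that the optimal
passive rate is $N^{-\beta(1+\gamma)/(2\beta+d)}$. Following the work of Castro
and Nowak \cite{CN} on smooth decision boundaries, Minsker \cite{M} identified
the active rate, up to logarithms, as $N^{-\kappa}$ with
\[
\kappa=\frac{\beta(1+\gamma)}{2\beta+d-\beta\gamma}.
\]
His main theorem (Theorem 3.4; we use the arXiv numbering) asserts that a
learner which knows neither $\beta$ nor $\gamma$ returns a classifier $\hat g$
such that
\begin{equation}\label{goal}
\Exc(\hat g)\le C\,N^{-\kappa}\log^p\frac N\alpha
\qquad\text{with probability at least }1-3\alpha,
\end{equation}
where $p\le2\gamma\kappa$. The argument combines penalized model selection, an
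oracle inequality and adaptive confidence bands. It requires an extra
hypothesis, Assumption~2 of \cite{M}, which compares the $L_2$ and uniform
errors of piecewise constant approximations to $\eta$.

The closest later work is that of Locatelli, Carpentier and Kpotufe \cite{LCK},
who removed this hypothesis and also treated $\beta>1$. They analyze a
subroutine for known smoothness, run it for $\lfloor\log N\rfloor^3$ guesses of
$\beta$, and merge the answers. This gives \eqref{goal} with $p=4\kappa$ when a
bound on the H\"older constant is supplied. Guessing $\beta$ is also the method
of \cite{KYZ,NS}, while Shekhar, Ghavamzadeh and Javidi \cite{SGJ} use a local
Lepski rule under a further assumption. A manuscript of Hanneke \cite{H}, cited
here from memory, obtains nearly optimal adaptive rates through sequential
tests.

Our observation is that no choice of smoothness is needed. If every cell
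receives a prescribed number of labels, a finer grid gives a better bound on
the bias and the same bound on the stochastic error. Its only drawback is its
cost, which the learner can compute. The learner should therefore take the
finest grid it can afford. One induction then proves \eqref{goal} with
$p=2\kappa$, without Assumption~2 and without knowledge of the H\"older
constant (Theorem~\ref{short}). For $\beta\le1$ this is already a smaller power
than the arguments of \cite{M} and \cite{LCK} give.

Two features of the statement in \cite{M} need correction. The first is the
exponent. The estimates displayed in the original proof multiply out to
$p=2\gamma\kappa+2(1+\gamma)$, and the stated value $2\gamma\kappa$ is
impossible for $\gamma<1/2$: no learner satisfies \eqref{goal} for all $N$ and
$\alpha$ with $p<\kappa$ (Proposition~\ref{lower}). Theorem~\ref{short} gives
the stated value for $\gamma\ge1$. For $\gamma<1$, a supplementary step lowers
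our exponent to $\kappa$ (Theorem~\ref{main}). Thus we obtain the stated bound
for every $\gamma\ge1/2$, and its optimal correction for $\gamma<1/2$.

The second is the learner. The theorem in \cite{M} is phrased for a particular
procedure, Algorithm~1b, but its proof replaces the band width of that
procedure by one that depends on $\beta$. With the width as originally defined,
the procedure does not attain the rate uniformly over the class
(Appendix~\ref{app}). We therefore prove the guarantee, including adaptivity,
for a different explicit learner.

Several of our ingredients are borrowed. Shrinking an active set of dyadic
cells comes from \cite{M,LCK}, and \cite{LCK} also uses the fact that later
phases are harmless if they never overwrite earlier decisions. Spreading a
budget over scales to avoid tuning is familiar from bandits and optimization
\cite{Mu,KKS,BGV}; see also \cite{F} for data-dependent meshes in Lipschitz
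bandits. The supplement uses Wald's sequential test \cite{W}. Sequential tests
appear in active learning in \cite{K,H}, and the problem on a fixed grid is a
thresholding bandit with a summed loss, as in \cite{TBPZ}. Comparing two
classifiers on the set where they disagree is also standard \cite{BHW}.

Section~\ref{prelim} fixes the setting and describes the learner.
Section~\ref{results} contains the lower bound on $p$ and the upper bounds,
whose proofs use no result of \cite{M} or \cite{LCK}.

\section{Preliminaries}\label{prelim}

As in \cite{M}, the learner knows $\Pi$. At each step it chooses, on the basis
of the past, a set $A$ with $\Pi(A)>0$, and receives a fresh pair with law
$P(\cdot\mid X\in A)$. We call this \emph{drawing a label from $A$}.

For $m\ge0$, partition $[0,1]^d$ into dyadic cubes of side $2^{-m}$, assigning
faces so that the partitions are nested. A cube $Q$ with $\Pi(Q)>0$ is a
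\emph{cell of level $m$}, and $\mu_Q=\E(Y\mid X\in Q)$ is its mean. Let
$\Omega$ be the set of points that lie in a cell of every level. Then
$\Pi(\Omega)=1$.

\begin{definition}
Let $0<\beta\le1$ and $\gamma>0$. The class $\mathcal P_U(\beta,\gamma)$
consists of the laws satisfying \eqref{noise} and
\begin{align}
|\eta(x)-\eta(x')|&\le B_1\|x-x'\|_\infty^\beta
  &&\text{for all }x,x'\in[0,1]^d,\label{holder}\\
u_12^{-dm}\le\Pi(Q)&\le u_22^{-dm}
  &&\text{for all $m$ and all cells $Q$ of level $m$}.\label{regular}
\end{align}
\end{definition}

The theorem of \cite{M} concerns the subclass $\mathcal P_U^*(\beta,\gamma)$ on
which Assumption~2 holds. We assume $\beta\gamma\le d$ throughout and, without
loss of generality, $u_1\le1\le B,B_1,u_2$ and $0<\alpha<1/3$. The letter $C$
denotes constants depending only on $d,\beta,\gamma,B,B_1,u_1,u_2$. Put
\[
D=2+\frac d\beta-\gamma,\qquad\text{so that}\qquad\kappa=\frac{1+\gamma}D.
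\]
We always have $D\ge2$, and $D>2$ if $\gamma<1$. The learner uses only the
numbers
\[
\lambda=\log\frac{2N}\alpha,\qquad r=\frac N\lambda,\qquad
L=\lceil\log_2r\rceil,\qquad n=\Big\lfloor\frac N{3L}\Big\rfloor.
\]
If $r<16$, every classifier satisfies our upper bounds, since $\Exc\le1$. So we
assume $r\ge16$, and then
\begin{equation}\label{sizes}
1\le\lambda\le2\log(N/\alpha),\qquad L\le\min(2\lambda,r),\qquad n\ge N/(6L).
\end{equation}

\subsection{Learning algorithm}

The learner has $L$ rounds and may spend $n$ labels in each. In round $k$ it
tries to estimate $\eta$ on an \emph{active set} $A_k$ to within $2t_k$, using
$s_k$ labels per cell, where
\[
t_k=2^{-k},\qquad s_k=\lceil2\lambda/t_k^2\rceil.
\]

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1.} Start with $A_1=\Omega$ and $g_0\equiv1$. For
$k=1,\dots,L$, as long as $\Pi(A_k)>0$ and $s_k\le n$:
\begin{enumerate}
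\item Let $m_k$ be the \emph{largest} level at which at most $n/s_k$ cells
meet $A_k$.
\item Draw $s_k$ labels from each of these cells. On each cell, let
$\hat\eta_k$ be the average of its labels.
\item Set $g_0=\sign\hat\eta_k$ on $A_k$, and
$A_{k+1}=\{x\in A_k:|\hat\eta_k(x)|\le2t_k\}$.
\end{enumerate}
Output $g_0$.
\end{minipage}}
\end{center}

The level $m_k$ exists, because level $0$ qualifies and at least
$\Pi(A_k)2^{dm}/u_2$ cells of level $m$ meet $A_k$. The algorithm uses at most
$N/3$ labels.

\subsection{Comparison and deviation inequalities}

Since $\Pr(Y\ne g(X)\mid X)=(1-g(X)\eta(X))/2$, condition \eqref{noise} gives,
for every $t>0$,
\begin{equation}\label{compare}
\Exc(g)=\int_{\{g\ne\sign\eta\}}|\eta|\,d\Pi
\le Bt^{1+\gamma}+\int_{\{g\ne\sign\eta,\ |\eta|>t\}}|\eta|\,d\Pi.
\end{equation}
By Hoeffding's inequality \cite{Ho}, the average $\bar Z$ of $s$ independent
variables with values in $[-1,1]$ satisfies
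\begin{equation}\label{hoeffding}
\Pr\big(|\bar Z-\E\bar Z|>\sqrt{2\lambda/s}\,\big)\le2e^{-\lambda}=\alpha/N.
\end{equation}

\section{Main results}\label{results}

We first determine how small the exponent in \eqref{goal} can be, and then
prove the upper bounds.

\subsection{A lower bound for the logarithmic exponent}

\begin{proposition}\label{lower}
Let $B>1$. Suppose that a learner satisfies \eqref{goal} for every
$P\in\mathcal P_U^*(\beta,\gamma)$, all large $N$ and all $\alpha$, with a
constant that may depend on $P$ but not on $N$ or $\alpha$. Then $p\ge\kappa$.
\end{proposition}

\begin{proof}
Let $\Pi$ be uniform and $\eta\equiv\pm a$, where $a=B^{-1/\gamma}<1$. Both
laws belong to $\mathcal P_U(\beta,\gamma)$, and they satisfy Assumption~2 of
\cite{M} because all approximation errors vanish. The labels do not depend on
the query points, so we may generate all $N$ of them in advance. Under either
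law they all equal $1$ with probability at least $q^N$, where $q=(1-a)/2$.
Given this event, $\hat g$ has the same distribution under both laws.

The two excess risks of any classifier add up to $a$. Hence
$\Pr(\Exc(\hat g)\ge a/2)\ge q^N/2$ under one of the laws. Taking
$\alpha=q^N/7$ in \eqref{goal} gives $a/2=O(N^{p-\kappa})$ as $N\to\infty$.
\end{proof}

\subsection{Upper bounds for the excess risk}

\begin{theorem}\label{short}
For every $P\in\mathcal P_U(\beta,\gamma)$, with probability at least
$1-\alpha$, the output of Algorithm~1 satisfies
\[
\Exc(g_0)\le C\,N^{-\kappa}\log^{2\kappa}\frac N\alpha.
\]
\end{theorem}

\begin{proof}
Each of the $L$ rounds computes at most $n$ averages. Apply \eqref{hoeffding}
conditionally on the earlier rounds. With probability at least $1-\alpha$, for
every $k$, each average of round $k$ is within $t_k$ of the mean of its cell.
We work on this event. Put
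\[
C_1=3\cdot9^\gamma2^dBB_1^{d/\beta}/u_1,\qquad\eps=(C_1\lambda/n)^{1/D},
\]
and consider the statement
\begin{equation}\label{invariant}
|\eta|\le8t_k\ \text{ on }A_k,\qquad
g_0=\sign\eta\ \text{ on }\Omega\setminus A_k.
\end{equation}
It is true for $k=1$. Suppose it is true for some $k\le L$ with $t_k\ge\eps$
and $\Pi(A_k)>0$.

Let $m$ be the least level with $B_12^{-\beta m}\le t_k$, so that
$2^{dm}\le2^d(B_1/t_k)^{d/\beta}$. By \eqref{holder}, every cell of level $m$
that meets $A_k$ lies in $\{|\eta|\le9t_k\}$. By \eqref{noise} and
\eqref{regular}, drawing $s_k$ labels from each such cell would cost at most
\[
\frac{B(9t_k)^\gamma}{u_12^{-dm}}\cdot\frac{3\lambda}{t_k^2}
\le C_1\lambda\,t_k^{-D}\le n.
\]
So round $k$ takes place and $m_k\ge m$. Therefore $\eta$ varies by at most
$t_k$ on each cell used, and $|\hat\eta_k-\eta|\le2t_k$ on $A_k$. A point that
leaves the active set has $|\hat\eta_k|>2t_k$ and receives the correct sign. A
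point that stays has $|\eta|\le4t_k=8t_{k+1}$. This is \eqref{invariant} for
$k+1$.

Since $t_L\le1/r<\eps$, the induction reaches an index $k\le L$ with $t_k<\eps$
or $\Pi(A_k)=0$. From then on $g_0$ changes only on $A_k$. Thus the output
equals $\sign\eta$ almost everywhere on $\{|\eta|>8\eps\}$, and \eqref{compare}
and \eqref{sizes} give
\[
\Exc(g_0)\le B(8\eps)^{1+\gamma}
\le8^{1+\gamma}B\,(12C_1\lambda^2/N)^\kappa.\qedhere
\]
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item For $\gamma\ge1$ we have $2\kappa\le2\gamma\kappa$, so the proof of the
bound stated in \cite{M} is complete.
\item The constants in \cite{M} depend on the H\"older constant of the class,
as ours do. Here the dependence is explicit. If $B_1$ is allowed to grow like
$\log N$, the last display gives \eqref{goal} with $p=1+\gamma+\gamma\kappa$
and a constant free of $B_1$. This is half the exponent produced by the
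original argument.
\end{enumerate}

\subsection{The optimal logarithmic exponent for
\texorpdfstring{$\gamma<1$}{gamma<1}}

One logarithm in Theorem~\ref{short} comes from requiring every cell to be
accurate. For $\gamma<1$ we avoid it by running a sequential test in each cell
of a fixed grid and bounding the total loss. The following learner does this
with the remaining two thirds of the budget. It does not need to know whether
$\gamma<1$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 2.}
\begin{enumerate}
\item Run Algorithm 1 to obtain $g_0$.
\item For each of the $L$ smallest levels $m$ with $2^{dm}\ge\lambda$, spend
$n$ fresh labels as follows. Let $S_Q$ be the running sum of the labels drawn
from the cell $Q$. In sweep $i=1,2,\dots$, visit the cells of level $m$ in
turn, drawing from $Q$ until $|S_Q|=i$. When the labels run out, classify each
$Q$ by the sign that $S_Q$ had after the last complete sweep (use $1$ wherever
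this is undefined). Call these classifiers $g_1,\dots,g_L$.
\item Put $g=g_0$ and $\sigma=\sqrt{2\lambda/n}$. For $j=1,\dots,L$, if
$\Pi(g\ne g_j)>0$, draw $n$ labels from $\{g\ne g_j\}$, and replace $g$ by
$g_j$ if the average of $Yg_j(X)$ exceeds $\sigma$. Output the final $g$
as~$\hat g$.
\end{enumerate}
\end{minipage}}
\end{center}

We need two classical estimates for the gambler's ruin. The moment argument in
the proof is Khas'minskii's \cite{Kh}.

\begin{proposition}\label{walk}
Let $(S_i)$ be a random walk from $0$ with independent $\pm1$ steps of mean
$\mu$, and let $h\ge1$ be an integer. Let $T$ be the first time that $|S_i|=h$,
and let $F$ be the event that the walk ever visits $-h\sign\mu$. With
$w=1/(1+h|\mu|)$,
\[
\E\exp\big(T/(14h^2)\big)\le e^w,\qquad\E\exp\big(h|\mu|\,\I_F\big)\le e^w.
\]
\end{proposition}

\begin{proof}
From any starting point in $(-h,h)$, the time $T$ has finite mean, and Wald's
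identity gives $|\mu|\E T\le2h$. The increments of $S_i^2$ have conditional
mean $1+2\mu S_i$, so also $\E T\le h^2+2h|\mu|\E T\le5h^2$. Together these
give $\E T\le7h^2w$ from every starting point. Now
\[
T^j\le j!\sum_{0\le i_1\le\dots\le i_j}\I\{i_j<T\}.
\]
Summing successively over $i_j,\dots,i_1$ with the Markov property yields
$\E T^j\le j!\,(7h^2w)^j$. So the first expectation is at most
$\sum_{j\ge0}(w/2)^j\le1+w$.

The ruin probability is
$\Pr(F)=\big(\frac{1-|\mu|}{1+|\mu|}\big)^h\le e^{-2h|\mu|}$. So the second
expectation is at most $1+e^{-h|\mu|}\le1+w$.
\end{proof}

\begin{proposition}\label{grid}
If $P\in\mathcal P_U(\beta,\gamma)$ and $\gamma<1$, then
$\min_{1\le j\le L}\Exc(g_j)\le Cr^{-\kappa}$ with probability at least
$1-\alpha$.
\end{proposition}

\begin{proof}
Let $h=\lfloor cr^{1/D}\rfloor$, where the constant $0<c\le1/(2B_1)$ is fixed
below. We may assume $h\ge1$, since otherwise $r$ is bounded. Let $m$ be the
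least level with
\[
2^{dm}\ge\max\{(B_1h)^{d/\beta},\ \lambda h^\gamma\}.
\]
As $\gamma<1\le d/\beta<D$, this maximum lies between $\lambda$ and
$\lambda(B_1h)^{d/\beta}\le\lambda r/2\le\lambda2^{L-1}$. Hence $m$ is one of
the levels used in step~2. By \eqref{holder}, $|\eta-\mu_Q|\le1/h$ on each of
its cells $Q$.

Generate in advance an independent infinite walk for each cell, and define
$T_Q,F_Q,w_Q$ as in Proposition~\ref{walk}. Put $V=\lambda+\sum_Qw_Q$. By
independence and Markov's inequality, with probability at least
$1-2e^{-\lambda}\ge1-\alpha$,
\begin{equation}\label{totals}
\sum_QT_Q\le14h^2V,\qquad\sum_Q|\mu_Q|\,\I_{F_Q}\le V/h.
\end{equation}
On $Q$ we have $w_Q\le2/(1+h|\eta|)$. So \eqref{regular}, \eqref{noise} and
$\gamma<1$ give
\[
V\le\lambda+\frac{2^{dm+1}}{u_1}\int\frac{d\Pi}{1+h|\eta|}
\le\lambda+\frac{2^{dm+1}}{u_1}\int_0^1B(hv)^{-\gamma}\,dv
\le C\,2^{dm}h^{-\gamma}.
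\]
On the event \eqref{totals}, the first $h$ sweeps therefore cost
\[
\sum_QT_Q\le C(h^D+\lambda h^2)
\le Cc^2N\big(\lambda^{-1}+r^{2/D-1}\big)\le Cc^2N/L,
\]
where we used the minimality of $m$, $L\le2\lambda$ and $D>2$. These constants
do not depend on $c$. Fix $c$ so small that the cost is at most $N/(6L)\le n$.
Then sweep $h$ is completed, and the classifier $g_j$ built at level $m$ can
differ from $\sign\mu_Q$ on $Q$ only if $F_Q$ occurs.

If $x\in Q$ and $|\eta(x)|>2/h$, then $\eta(x)$ has the sign of $\mu_Q$ and
$|\eta(x)|\le2|\mu_Q|$. By \eqref{compare} and \eqref{totals},
\[
\Exc(g_j)\le B(2/h)^{1+\gamma}+2u_22^{-dm}V/h
\le Ch^{-1-\gamma}\le Cr^{-\kappa}.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $0<\beta\le1$, $\gamma>0$, $\beta\gamma\le d$ and
$P\in\mathcal P_U(\beta,\gamma)$. Algorithm~2, given only $N$, $\alpha$ and
$\Pi$, uses at most $N$ labels. With probability at least $1-3\alpha$ its
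output satisfies
\[
\Exc(\hat g)\le C\,N^{-\frac{\beta(1+\gamma)}{2\beta+d-\beta\gamma}}
\log^p\frac N\alpha,\qquad
p=\begin{cases}2\kappa,&\gamma\ge1,\\ \kappa,&\gamma<1.\end{cases}
\]
\end{theorem}

\noindent\textbf{Remark.} For every $\gamma\ge1/2$ we have
$p\le2\gamma\kappa=\frac{2\beta\gamma(1+\gamma)}{2\beta+d-\beta\gamma}$, as
stated in \cite{M}. For every $\gamma<1$ the exponent is optimal, by
Proposition~\ref{lower}.

\begin{proof}
Each of the three steps uses at most $nL\le N/3$ labels. By \eqref{hoeffding},
with probability at least $1-\alpha$ all averages in step~3 are within $\sigma$
of their conditional means. Consider the comparison of the current $g$ with
$g_j$, and put $\Delta=\{g\ne g_j\}$. If $\Pi(\Delta)>0$, then
\[
\Exc(g)-\Exc(g_j)=\Pi(\Delta)\,\E\big(Yg_j(X)\mid X\in\Delta\big).
\]
So a replacement never increases the excess risk, and if there is no
replacement, then $\Exc(g)\le\Exc(g_j)+2\sigma\Pi(\Delta)$. At each point of
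$\Delta$ one of the two classifiers differs from $\sign\eta$, whence
\[
\Pi(\Delta)\le B(4\sigma)^\gamma+\frac{\Exc(g)+\Exc(g_j)}{4\sigma}.
\]
Substituting, we see that in either case
$\Exc(g)\le3\Exc(g_j)+B(4\sigma)^{1+\gamma}$ after the comparison. Since
$\sigma^2\le12L/r$,
\[
\Exc(\hat g)\le3\min_{0\le j\le L}\Exc(g_j)+C(L/r)^{(1+\gamma)/2}.
\]
If $\gamma\ge1$, use Theorem~\ref{short} for the first term, and
$(L/r)^{1/2}\le(L/r)^{1/D}\le(2\lambda^2/N)^{1/D}$ for the second. If
$\gamma<1$, use Proposition~\ref{grid} for the first term, and
$(L/r)^{1/2}\le Cr^{-1/D}$, valid because $D>2$, for the second.
\end{proof}

\section{Conclusion and open problems}

To adapt to the smoothness of $\eta$, an active learner need not find a grid
that balances bias and variance. It is enough that a sufficiently fine grid be
affordable, and the low noise condition guarantees this down to the minimax
accuracy, up to logarithms. Two questions about the logarithms are not settled
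here.
\begin{itemize}
\item For $\gamma\ge1$, the best exponent in \eqref{goal} lies in
$[\kappa,2\kappa]$. What is its value?
\item Proposition~\ref{lower} uses an exponentially small $\alpha$. How far
below $\kappa$ can the exponent go if $\alpha$ is fixed or polynomially small
in $N$? Under this restriction we neither prove nor refute the value
$2\gamma\kappa$ for $\gamma<1/2$.
\end{itemize}

\appendix
\section{Why the learner has to change}\label{app}

Nothing above depends on this appendix. Table~1 of \cite{M} defines the band
width as $\delta_k=\tilde D\log^2(N/\alpha)\sqrt{2^{d\hat m_k}/N_k}$. The proof
there uses instead a multiple of $N_k^{-\beta/(2\beta+d)}\log^2(N/\alpha)$,
which an adaptive learner cannot compute. We show that with the first width,
Algorithm~1b violates \eqref{goal} for every $p$ if $C$ is to depend only on
the parameters of the class.

Only its first round matters. That round draws $N_1\in(\sqrt N,2\sqrt N]$ pairs
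from $P$. Half of them select a level $\hat m_1$ with $2^{d\hat m_1}\le N_1$ by
penalized least squares, and the other half give a histogram estimate
$\hat\eta_1$ at that level. Points with $|\hat\eta_1|>\delta_1$ then receive
their final label.

Take $d=1$, $\Pi$ uniform, $\beta=1/4$, $\gamma=1$ and $\alpha=1/10$, so that
$\kappa=2/5$. Let $N=2^{7j}$ with $j\to\infty$, and $b=N^{-1/7}$. Let $\phi$ be
the $1$-periodic function equal to $4|y-1/2|-1$ on $[0,1]$, and put
\[
\eta_0(x)=x-\tfrac12,\qquad\eta(x)=\eta_0(x)+b\,\phi(x/b^4).
\]

These laws belong to $\mathcal P_U^*(1/4,1)$ with constants independent of $N$.
Condition \eqref{holder} holds with $B_1=5$. On each half-period, $\eta$ is
linear with absolute slope between $3b^{-3}$ and $5b^{-3}$. For $t<b$, the set
$\{|\eta|\le t\}$ lies in $8b^{-3}$ half-periods, and for $t\ge b$ it lies in
$\{|\eta_0|\le2t\}$. This gives \eqref{noise} with $B=6$. For Assumption~2 of
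\cite{M}, it suffices that the mean of $(\eta-\mu_Q)^2$ over any cell $Q$ be at
least a constant $B_2$ times $\sup_{Q'}(\eta-\mu_{Q'})^2$, for every cell $Q'$
of the same length $\ell$. If $\ell\le b^4/2$, the slope bounds give this with
$B_2=1/9$. If $\ell\ge b^4$, the two quantities are $\ell^2/12+b^2/3$ and at
most $(\ell/2+b)^2$, so the same $B_2$ works.

For large $N$ we have $N_1<b^{-4}$. Every cell considered in the first round is
then a union of whole periods, so $(\hat m_1,\hat\eta_1)$ has the same law
under $\eta$ as under the Lipschitz function $\eta_0$. With probability tending
to one, $2\le2^{\hat m_1}=O(N_1^{1/3})$. The upper bound is Corollary~3.1 of
\cite{M} applied to $\eta_0$, and the lower bound holds because level $1$
improves on level $0$ by a fixed amount of quadratic risk. Hence
$\delta_1=O(N^{-1/6}\log^2N)=o(b)$, and by Bernstein's inequality $\hat\eta_1$
is uniformly within $o(b)$ of the cell means, again with probability tending to
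one.

Every cell of level $\hat m_1$ that meets $J=\{b/4\le\eta_0\le b/2\}$ has mean
at least $b/8$. So all of $J$ receives the final label $1$. But $\eta\le-b/4$
on at least one eighth of $J$. With probability tending to one, the excess risk
is therefore at least $b^2/128=N^{-2/7}/128$, which is not
$O(N^{-2/5}\log^pN)$.

\begin{thebibliography}{99}

\bibitem{AT} J.-Y. Audibert and A. B. Tsybakov. Fast learning rates for plug-in
classifiers. \emph{Ann. Statist.}, 35:608--633, 2007.

\bibitem{BHW} M.-F. Balcan, S. Hanneke and J. Wortman Vaughan. The true sample
complexity of active learning. \emph{Machine Learning}, 80:111--139, 2010.

\bibitem{BGV} P. L. Bartlett, V. Gabillon and M. Valko. A simple parameter-free
and adaptive approach to optimization under a minimal local smoothness
assumption. In \emph{ALT}, 2019. arXiv:1810.00997.

\bibitem{CN} R. M. Castro and R. D. Nowak. Minimax bounds for active learning.
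\emph{IEEE Trans. Inform. Theory}, 54:2339--2353, 2008.

\bibitem{F} Y. Feng. Dimension-adaptive batched Lipschitz narrowing without
knowing the zooming dimension. arXiv:2609.05214, 2026.

\bibitem{H} S. Hanneke. Nonparametric active learning, part 1: Smooth
regression functions. Unpublished manuscript, 2017.

\bibitem{Ho} W. Hoeffding. Probability inequalities for sums of bounded random
variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{K} M. K\"a\"ari\"ainen. Active learning in the non-realizable case. In
\emph{ALT}, 2006.

\bibitem{KKS} Z. Karnin, T. Koren and O. Somekh. Almost optimal exploration in
multi-armed bandits. In \emph{ICML}, 2013.

\bibitem{Kh} R. Z. Khas'minskii. On positive solutions of the equation
$\mathfrak Au+Vu=0$. \emph{Theory Probab. Appl.}, 4:309--318, 1959.

\bibitem{KYZ} S. Kpotufe, G. Yuan and Y. Zhao. Nuances in margin conditions
determine gains in active learning. In \emph{AISTATS}, 2022. arXiv:2110.08418.

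\bibitem{LCK} A. Locatelli, A. Carpentier and S. Kpotufe. Adaptivity to noise
parameters in nonparametric active learning. In \emph{COLT}, PMLR
65:1383--1416, 2017. arXiv:1703.05841.

\bibitem{M} S. Minsker. Plug-in approach to active learning. \emph{J. Mach.
Learn. Res.}, 13:67--90, 2012. arXiv:1104.1450.

\bibitem{Mu} R. Munos. Optimistic optimization of a deterministic function
without the knowledge of its smoothness. In \emph{NIPS}, 2011.

\bibitem{NS} B. Ndjia Njike and X. Siebert. Nonparametric adaptive active
learning under local smoothness condition. arXiv:2102.11077, 2021.

\bibitem{SGJ} S. Shekhar, M. Ghavamzadeh and T. Javidi. Active learning for
binary classification with abstention. arXiv:1906.00303, 2019.

\bibitem{TBPZ} C. Tao, S. Blanco, J. Peng and Y. Zhou. Thresholding bandit with
optimal aggregate regret. In \emph{NeurIPS}, 2019. arXiv:1905.11046.

\bibitem{W} A. Wald. \emph{Sequential Analysis}. Wiley, 1947.

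\end{thebibliography}

\end{document}
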